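\documentclass[prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cC}{{\cal C}}
\begin{document}

\title{Order parameter theory of the metal-insulator transition in and below three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The order parameter theory for disordered interacting electrons is solved in all dimensions $d>2$, for weak interactions and in the limit of a large number of soft modes. The equation of state is proved to have a unique solution, whose density of states $Q$ vanishes continuously at a critical disorder. In $d=3$, $Q\sim t^{1/2}|\ln t|^{-1/3}$ and the critical length is $\xi\sim t^{-1/2}|\ln t|^{4/3}$. For $2<d<3$ the Landau exponents fail: $z=d$, $\beta=(d-2)\nu$, and $\nu$ is fixed by a transcendental equation that interpolates between $1/(d-2)$ and $1/2$.
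\end{abstract}
\maketitle

An order parameter (OP) theory of the metal-insulator transition of interacting disordered electrons has existed for three decades, but it has been worked out only above the physical dimension. It is due to Kirkpatrick and Belitz (KB) \cite{KB}, who chose the density of states (DOS) as the OP in Finkel'stein's nonlinear $\sigma$-model \cite{F} and found a saddle point with Landau exponents for $d>4$. They asked whether a parameter $N$ multiplying the soft modes could carry the theory to lower $d$, and how their transition is related to the one near $d=2$. Later they found random-field terms that raise the upper critical dimension to six \cite{RF,BK}, and proposed activated scaling in $d=3$ \cite{glass}. They also reported that the saddle point itself keeps its Landau exponents for all $d>3$ (Ref.~\cite{BK}, Sec.~II\,B and Appendix A). At the other end, the $2+\epsilon$ expansion has reached two-loop order \cite{twoloop}, as has a many-valley theory in $d=2$ \cite{PF}. To our knowledge the approach to the transition in the OP theory has not been determined for $d\le3$, and its equation of state has not been treated rigorously in any dimension.

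In this Letter we solve that equation, which is the $N=\infty$ limit of the KB theory, for all $d>2$. Let $t=1-G/G_c\ge0$ be the distance from the critical disorder, and let $Q(t,\Omega)$ be the normalized DOS at zero temperature and imaginary frequency $\Omega$. Let $\Omega_*$ be the frequency at which $Q$ reaches twice its static value, and $\xi$ the decay length of the soft modes at that frequency. We write $a\asymp b$ if $a/b$ lies between two positive constants, and $a\simeq b$ if $a/b\to1$.

{\it Theorem.} For each $d>2$ the equation of state, Eqs.~(\ref{eos}) below, has at most one solution. If the interaction parameter $k$ of Eq.~(\ref{W}) is below a constant $k_0(d)>0$, a solution exists for all $G$ up to a finite $G_c$, and $Q(t,0)$ falls strictly and continuously from 1 to 0 on this interval. Near the transition $Q(t,\Omega)\asymp Q(t,0)+Q(0,\Omega)$ and $\Omega_*\asymp Q(t,0)\,\xi^{-2}$. As $t\to0$ or $\Omega\to0$ we have, for $d>3$,
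\begin{equation}
Q(t,0)\asymp\xi^{-1}\asymp t^{1/2},\qquad Q(0,\Omega)\asymp\Omega^{1/3}.
\label{r1}
\end{equation}
For $d=3$,
\begin{equation}
\begin{gathered}
Q(t,0)=t^{1/2}|\ln t|^{-1/3+o(1)},\qquad \xi=t^{-1/2}|\ln t|^{4/3+o(1)},\\
Q(0,\Omega)\simeq{\rm const}\times\Omega^{1/3}|\ln\Omega|^{2/3}.
\end{gathered}
\label{r2}
\end{equation}
For $2<d<3$,
\begin{equation}
Q(t,0)=t^{\beta+o(1)},\quad \xi=t^{-\nu+o(1)},\quad Q(0,\Omega)\simeq{\rm const}\times\Omega^{(d-2)/d}.
\label{r3}
\end{equation}
Here $\beta=(d-2)\nu$ and $1/\nu=2(d-2-b_*)$, where $b_*$ is the only root in $0<b<(d-2)/2$ of
\begin{equation}
\frac{\Gamma(3-d/2+b)\,\Gamma(1-b)}{b}=\frac{2\,\Gamma(1+d/2)\,\Gamma(3-d)}{d-2}.
\label{r4}
\end{equation}
The dynamical exponent, defined by $\Omega_*\sim\xi^{-z}$, is therefore $z=\min(d,3)$.

The exponents in Eq.~(\ref{r1}) are those of Refs.~\cite{KB,BK}, and there only the proof is new. The value $z=d$ is what dimensional analysis suggests, and is familiar from localization theory \cite{Wegner,VW}. The main new results are Eqs.~(\ref{r2}) and (\ref{r4}). The theorem concerns $N=\infty$; we do not claim these exponents for the physical value $N=1$.

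We first state the model and prove uniqueness. A change of variable then makes the equation monotone, which gives existence and uniform bounds. The exponents follow by comparing the metallic solution with the critical one.

KB split the $\sigma$-model field into a massive block $Q$ and a soft block $q$, impose the constraint with a multiplier $\Lambda$, and integrate out $q$. The result has the form $S_1[Q,\Lambda]-\frac12{\rm Tr}\ln M[\Lambda]$ (Eq.~(2.10a) of Ref.~\cite{BK}). Its parameters are the disorder $G$, the frequency coupling $H$, and the interaction amplitudes $K_0=K_s$ and $K_{1,2,3}=K_t$. We multiply the ${\rm Tr}\ln$ by $N$ and let $N\to\infty$ at fixed $NG$, $GH$ and $GK_i$. The action is then proportional to $N$, and the saddle point is exact in the usual sense of steepest descent. In the replica limit it obeys Eqs.~(6) of Ref.~\cite{KB}, or Eqs.~(2.14) and (3.2) of Ref.~\cite{BK} with the triplet channel included, with a factor $N$ in front of the loop. At $T=0$, with $x=GH\Omega$ and $\lambda=\Lambda/2$, these equations read
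\begin{subequations}
\label{eos}
\begin{gather}
Q(x)^2=1-gF(x),\qquad \lambda(x)=x/Q(x),\\
F(x)=\int_p\int_0^\infty dx'\,\frac{W(\Pi(p,x+x'))}{[p^2+\lambda(x)+\lambda(x')]^2},\\
\Pi(p,Y)=\int_0^Y\frac{dx}{p^2+\lambda(x)+\lambda(Y-x)}.
\end{gather}
\end{subequations}
We use a unit momentum cutoff, $\int_p=\int_0^1dp\,p^{d-1}$. We assume $K_i>-H$ and a net repulsion, $K=\sum_iK_i<0$. The coupling is $g=C_dNG|K|/4H$, where $(2\pi)^dC_d$ is the area of the unit sphere. The screening factor is
\begin{equation}
W(\Pi)=\frac1K\sum_i\frac{K_i}{1+K_i\Pi/H},\qquad k=\max_{0\le\Pi\le1}W'(\Pi).
\label{W}
\end{equation}
It obeys $W(0)=1$ and $0\le W'\le k$. For a weak singlet interaction, $k\approx|K_s|/H$. By a solution we mean a continuous function with $0<Q\le1$ for $x>0$.

We begin with uniqueness, which holds for any $k$. Since $\lambda\ge x$, we have $\Pi\le1$ and $gF\le C/\lambda$. Hence $Q\ge Q^2\ge1-C/\lambda$, which means $0\le\lambda-x\le C$. The difference $v=\lambda_1-\lambda_2$ of two solutions is thus bounded. Let a dot denote the $s$-derivative along $\lambda_2+sv$. Symmetrization in $x$ and $x'$ gives
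\begin{equation}
\int dx\,v\dot F=-\int_p\left[\iint dx\,dx'\,\frac{W\,[v(x)+v(x')]^2}{[p^2+\lambda(x)+\lambda(x')]^3}+\frac12\int dY\,W'\dot\Pi^2\right]\le0.
\end{equation}
All integrals converge absolutely, since $\lambda\ge x$ bounds them by a multiple of $\int_pp^{-2}$. Integration over $s$ yields $\int dx\,v\,(Q_1^2-Q_2^2)\ge0$. Because $Q=x/\lambda$, this integrand is negative wherever $v\ne0$. Therefore $v=0$.

To construct the solution we regard $Q$ as a function of $\lambda$. From now on $k\le1$, and $c,C$ are positive constants that do not depend on $k$ or on the solution. Let $\cC$ be the convex set of nondecreasing functions $Q:(0,\infty)\to(0,1]$ for which $\lambda^{-2/3}Q$ is nonincreasing. These functions are locally Lipschitz, and derivatives are meant almost everywhere. The function $X(\lambda)=\lambda Q(\lambda)$ obeys $Q\le X'\le2Q$. Using its inverse $\ell(x)$ for $\lambda(x)$ in Eqs.~(\ref{eos}) defines $F$ as a function of $\lambda$. With $\Phi[Q](\lambda)=F(0)-F(\lambda)$ and $m=Q(0)^2$, the equation of state becomes
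\begin{equation}
Q^2=m+g\,\Phi[Q],\qquad Q(\infty)=1.
\label{eos2}
\end{equation}
For $W=1$, an integration by parts shows that $\Phi$ is linear: $\Phi=\cK Q\equiv\int_0^\infty d\mu\,\cK(\lambda,\mu)Q(\mu)$, with
\begin{equation}
\cK(\lambda,\mu)=6\mu\int_0^\lambda d\lambda'\int_p(p^2+\lambda'+\mu)^{-4}=\mu\,[J(\mu)-J(\lambda+\mu)]
\label{K}
\end{equation}
and $J(\mu)=2\int_p(p^2+\mu)^{-3}$. For $f\ge0$ the function $\cK f$ is increasing and concave. It tends to $\langle f\rangle\equiv\int d\mu\,\mu J(\mu)f(\mu)$ as $\lambda\to\infty$, and $\langle1\rangle=1/(d-2)$.

We next show that screening perturbs this structure only slightly. Take $Q_1,Q_2\in\cC$, and put $\bar Q=\max(Q_1,Q_2)$ and $\delta=Q_1-Q_2$. Define $\tilde\cK$ by inserting a factor $\bar Q(p^2+\lambda'+\mu)$ in the integrand of Eq.~(\ref{K}). We claim that
\begin{subequations}
\label{scr}
\begin{gather}
|\Phi[Q_i]'-(\cK Q_i)'|\le Ck\,(\tilde\cK Q_i)',
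\label{scra}\\
\Phi[Q_1]-\Phi[Q_2]=e\,\delta+\cK_1\delta,\quad |e|\le Ck\,\cK\bar Q,\quad|\cK_1-\cK|\le Ck\,\tilde\cK,
\label{scrb}
\end{gather}
\end{subequations}
for some function $e(\lambda)$ and some kernel $\cK_1$. Clearly $\tilde\cK\le\cK$. For $d\le3$ we also have
\begin{equation}
\tilde\cK(\lambda,\mu)\le C\bar Q(\lambda+\mu)\,\cK(\lambda,\mu).
\label{small}
\end{equation}
This follows from $\bar Q(p^2+u)\le\bar Q(u)(p^2+u)/u$ and $\int_p(p^2+u)^{-3}\le Cu\int_p(p^2+u)^{-4}$.

To prove Eqs.~(\ref{scr}), write $x=X(\lambda)$, $x'=X(\mu)$ and $D=p^2+\lambda+\mu$. Also write $D(x,Y)=p^2+\ell(x)+\ell(Y-x)$ and $D_Y=p^2+\ell(Y)$. Since $\ell(x)/x$ is nonincreasing, $\ell$ is subadditive, and $D_Y\le D(x,Y)\le2D_Y$. It follows that $\Pi\le Q(\ell(Y))$. Furthermore,
\[
\partial_Y\Pi=1/D_Y-\int_0^Ydx\,\ell'(Y-x)\,D(x,Y)^{-2}
\]
lies between 0 and $1/D_Y$. At $Y=x+x'$ the function $\phi(Y)=W(\Pi)-1$ therefore obeys $0\le\phi\le kQ(D)$ and $0\le\phi'\le2k/D$. The screening part of $F$ is $R(\lambda)=\int_p\int dx'\,\phi\,D^{-2}$, and
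\[
|R'|\le Ck\int_p\int dX(\mu)\,\frac{Q(D)}{D^3}\le Ck\int_p\int d\mu\,\frac{\mu Q(\mu)\,Q(D)}{D^4}.
\]
The last step is an integration by parts that uses $Q'\ge0$. This proves Eq.~(\ref{scra}).

For Eq.~(\ref{scrb}) we differentiate along $Q_2+s\delta$ at fixed $\lambda$. Using $\dot\ell(x')\,dx'=-\mu\,\delta(\mu)\,d\mu$, we find
\begin{gather*}
\dot R(\lambda)=\lambda\,\delta(\lambda)\int_p\int dx'\,\frac{\phi'}{D^2}+\int_p\int d\mu\,\mu\,\delta(\mu)\,{\cal B}(\lambda,\mu),\\
{\cal B}=\frac{2\phi(x+x')}{D^3}+2\int_{\max(x,x')}^\infty\frac{dY\;W'(\Pi)}{D(x,Y)^2\,D(x',Y)^2}.
\end{gather*}
The coefficient of $\delta(\lambda)$ is at most $Ck\lambda(\cK Q)'\le Ck\,\cK Q$, by concavity. This bounds $e$. The bound on $\cK_1-\cK$ follows by integration over $\lambda$, once we know that $|\partial_\lambda{\cal B}|\le CkQ(D)/D^4$. For the first term of ${\cal B}$, and for the contribution of the lower limit in the second, this is immediate from $X'\le2Q$. What remains is at most
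\[
Ck\int_{\max(x,x')}^\infty dY\,\frac{1+X'(\lambda)\,\ell'(Y-x)}{D_Y^5}.
\]
In the first summand we substitute $u=\ell(Y)$ and use $Q(u)\le2Q(D)(p^2+u)/D$. In the second we substitute $u=\ell(Y-x)$ and use $D_Y\ge p^2+\max(u,\lambda,\mu)$. Each then gives at most $CkQ(D)/D^4$, as required.

Existence now follows from a fixed point argument. For $0\le m<1$ define
\[
T_mQ=\bigl[m+(1-m)\,\Phi[Q]/\Phi[Q](\infty)\bigr]^{1/2}.
\]
Let $k$ be so small that $\Phi'$ differs from $(\cK Q)'$ by at most a fraction $1/7$. Concavity of $\cK Q$ then gives $0\le\lambda\Phi'\le\frac43\Phi$, so $T_m$ maps $\cC$ into itself. The ratio $Q(\mu)/Q(1)$ lies between $\min(1,\mu^{2/3})$ and $\max(1,\mu^{2/3})$. Hence $\Phi(1)\asymp\Phi(\infty)\asymp Q(1)$, and $T_mQ(1)\ge c_0$ for a fixed $c_0>0$. The set $\{Q\in\cC:Q(1)\ge c_0\}$ is convex and compact under locally uniform convergence. On it $T_mQ$ is continuous in $(m,Q)$, by dominated convergence. The Schauder-Tychonoff theorem supplies a fixed point, which solves Eq.~(\ref{eos2}) with $g=(1-m)/\Phi(\infty)\asymp1-m$.

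To bound the fixed points, put $\theta=(d-2)/2$, $\bar\lambda=\min(\lambda,1)$ and $L=4-\ln\bar\lambda$, and define
\begin{equation}
h=\bar\lambda^{1/2}\ \ (d>3),\qquad h=\bar\lambda^{1/2}L\ \ (d=3),\qquad h=\bar\lambda^{\theta}\ \ (d<3).
\end{equation}
In every case $\cK1\le Ch$ and $\cK h\asymp h^2$. For $d>3$ this holds because $(\cK h)'(0)$ and $\cK1/\lambda^{1/2}$ are bounded by $C\int_pp^{-3}<\infty$. For $d\le3$ it follows by integrating $\cK\asymp\mu J(\mu)\,\lambda/(\lambda+\mu)$, where $\mu J\asymp\mu^{\theta-1}$ for $\mu<1$ and $\mu J\asymp\mu^{-2}$ for $\mu>1$. We conclude that, uniformly in $m$,
\begin{equation}
Q\asymp\sqrt m+h.
\label{bound}
\end{equation}
Indeed, for $0<m\le1/2$ the supremum $s_+$ and the infimum $s_-$ of $Q/(\sqrt m+h)$ are finite and positive. Equation (\ref{eos2}) gives $s_+^2\le C\max(1,s_+)$ and $s_-^2\ge c\min(1,s_-)$. This is the standard argument for sublinear positive operators \cite{Kras}. For $m>1/2$ the bound is trivial. For $m=0$ we consider only limits of fixed points as $m\to0$, and these inherit it.

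We now compare two such solutions, with $m_1\ge m_2$. By Eq.~(\ref{scrb}), their difference obeys
\begin{equation}
\cL\delta=(m_1-m_2)-(g_2-g_1)\,\Phi[Q_2],\qquad \cL=A-\hat\cK,
\label{lin}
\end{equation}
where $A=Q_1+Q_2-g_1e$ and $\hat\cK=g_1\cK_1\ge0$. We have $|g_1e|\le CkQ_1^2$ and $\hat\cK Q_1\le(1+Ck)(Q_1^2-m_1)$. With Eq.~(\ref{bound}) this gives
\begin{equation}
\cL Q_1\ge m_1+Q_1Q_2-CkQ_1^2\ge cQ_1^2
\label{super}
\end{equation}
for $k<k_0$, which is our last condition on $k_0$. Thus $A^{-1}\hat\cK$ is a contraction in the norm $\sup|f|/Q_1$. The inverse $\cL^{-1}=\sum_n(A^{-1}\hat\cK)^nA^{-1}$ preserves positivity, and $|f|\le Q_1^2$ implies $|\cL^{-1}f|\le CQ_1$. By induction on the partial sums, any $\Psi\ge0$ with $\cL\Psi\ge1$ satisfies $\Psi\ge\cL^{-1}1$, even if $\Psi$ is unbounded.

Put $w=\cL^{-1}\Phi[Q_2]$ and, for $m_1>0$, $u=\cL^{-1}1$. Then
\begin{equation}
\delta=(m_1-m_2)\,u-(g_2-g_1)\,w,\qquad 0\le w\le CQ_1,
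\label{delta}
\end{equation}
with the first term absent if $m_1=0$. At large $\lambda$ we have $w\asymp1$, since $w\ge\Phi[Q_2]/A$. There we also have $u\asymp\chi\equiv1+g_1\langle u\rangle$, since $Au=1+\hat\cK u$. The condition $\delta(\infty)=0$ therefore yields
\begin{equation}
g_2-g_1\asymp(m_1-m_2)\,\chi,\qquad1\le\chi\le C/m_1.
\label{chi}
\end{equation}
If $m_1=m_2$, including the case $m_1=0$, it follows that $g_1=g_2$ and $\delta=0$. So $g(m)$ is single valued, strictly decreasing, and continuous for $m>0$. It is also continuous at $m=0$, by compactness and the uniqueness of the critical solution $Q_c$. Since $g\to0$ as $m\to1$, it covers the interval $0<g\le g_c\equiv g(0)$. This proves the existence statement of the theorem.

From here on $Q_2=Q_c$ and $Q_1=Q$, with $m$ small. Equation (\ref{chi}) reads $t\asymp m\chi$, and it remains to find $Q_c$ and $\chi$. For $d\le3$ and $\lambda+\mu\to0$, the kernel is
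\[
\cK\simeq j\mu\,[\mu^{\theta-2}-(\lambda+\mu)^{\theta-2}],\qquad j=\tfrac12\Gamma(1+\theta)\Gamma(2-\theta).
\]
For $d<3$ and $0<b<1$, the substitution $\mu=s\lambda$ gives $\cK\bar\lambda^{b-\theta}\simeq jB(b)\lambda^b$, with
\begin{equation}
B(b)=\int_0^\infty ds\,s^{1+b-\theta}\left[s^{\theta-2}-(1+s)^{\theta-2}\right]=\frac{\Gamma(2+b-\theta)\,\Gamma(1-b)}{b\,\Gamma(2-\theta)}.
\label{B}
\end{equation}
For $d=3$ we have $j=\pi/8$. The kernel is $j\mu^{-1/2}$ for $\mu\ll\lambda$, and $\frac32j\lambda\mu^{-3/2}$ for $\lambda\ll\mu\ll1$. Hence, for $b>0$,
\begin{equation}
\cK h\simeq\tfrac34j\lambda L^2,\qquad\cK\bigl(\bar\lambda^{-1/2}L^{-1-b}\bigr)\simeq(j/b)\,L^{-b}.
\label{logs}
\end{equation}
The second range dominates the first integral, and the first range dominates the second. In all of these integrals any fixed region $\mu>\mu_0$ contributes only $O(\lambda)$, which is negligible. By Eq.~(\ref{small}), screening therefore drops out of them as $\lambda,m\to0$.

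The critical solution follows at once. Let $c_*=g_c\lim_{\lambda\to0}\cK h/h^2$. The upper and lower limits $s_\pm$ of $Q_c/h$ are finite and positive. By Eq.~(\ref{eos2}) they obey $s_+^2\le c_*s_+$ and $s_-^2\ge c_*s_-$. Thus $Q_c\simeq c_*h$, with $c_*=g_cjB(2\theta)$ for $d<3$ and $c_*=\frac34g_cj$ for $d=3$. Eliminating $\lambda$ by means of $x=\lambda Q_c$, we obtain
\begin{equation}
Q_c\simeq c_*^{2/d}\,x^{(d-2)/d}\ \ (d<3),\qquad Q_c\simeq\Bigl(\frac{\pi g_c}{16}\,|\ln x|\Bigr)^{2/3}x^{1/3}\ \ (d=3).
\end{equation}
For $d>3$, Eq.~(\ref{bound}) gives $Q_c\asymp x^{1/3}$. These are the frequency laws of the theorem.

To find $\chi$ we use the test functions $\psi_b=y^b/h$. We take $y=\bar\lambda$ and $0<b\le\theta$ for $d<3$, $y=1/L$ and $0<b\le1$ for $d=3$, and $y=1$ for $d>3$. They are nonincreasing, and $\langle\psi_b\rangle<\infty$. For $d\le3$, Eqs.~(\ref{B}) and (\ref{logs}) show that, as $\lambda,m\to0$,
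\begin{equation}
\hat\cK\psi_b=[M(b)+o(1)]\,2Q_c\psi_b,\qquad
M(b)=\begin{cases}B(b)/2B(2\theta)&(d<3),\\ 2/(3b)&(d=3).\end{cases}
\label{M}
\end{equation}
For $d>3$, $\hat\cK\psi_b\to0$ by dominated convergence, and we set $M=0$. For $d<3$ the function $M$ is convex, $M(0+)=\infty$, and
\[
M(\theta)=\frac{\Gamma(1-\theta)}{\Gamma(2+\theta)\,\Gamma(1-2\theta)}<1.
\]
So $M=1$ has exactly one root $b_*$ in $(0,\theta)$, and this condition is Eq.~(\ref{r4}). For $d=3$ the root is $b_*=2/3$. In both cases $M>1$ below the root and $M<1$ above it. We define $\lambda_*$ by $h(\lambda_*)=\sqrt m$, and put $y_*=y(\lambda_*)$.

For an upper bound on $\chi$, choose $b$ with $M(b)<1$. Equation (\ref{delta}) gives $Q\ge Q_c-CtQ$, and $A=(Q+Q_c)[1+O(Q)]$. By Eq.~(\ref{M}) there is a fixed $\lambda_1>0$ such that, for $\lambda<\lambda_1$ and small $m$,
\[
\cL\psi_b\ge cA\psi_b\ge c\,(\sqrt m+h)\,\psi_b\ge c\,y_*^b.
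\]
The last step uses the term $\sqrt m$ below $\lambda_*$ and the term $h$ above it. For $\lambda\ge\lambda_1$ we have $\cL\psi_b\ge-C$. Adding a large multiple of $Q$ repairs this region, by Eq.~(\ref{super}). Therefore
\begin{equation}
u\le C\,(\psi_b+Q)\,y_*^{-b},\qquad\chi\le C\,y_*^{-b}.
\label{up}
\end{equation}
For $d>3$ this already gives $\chi\asymp1$.

For a lower bound in $d\le3$, choose $b'<b_*<b$ and put $\lambda_2=\lambda_*^{1-\eta}$ with a small $\eta>0$. Equations (\ref{delta}) and (\ref{up}) give $Q-Q_c\le mu\le C\sqrt m$ for $\lambda>\lambda_*$. Hence $Q/Q_c\to1$ uniformly for $\lambda>\lambda_2$. If $\lambda_1$ is small enough, Eq.~(\ref{M}) then implies $\cL\psi_{b'}\le0\le\cL\psi_b$ in the window $\lambda_2<\lambda<\lambda_1$. The combination
\[
\varphi=\psi_{b'}-y(\lambda_1)^{b'-b}\,\psi_b
\]
is positive exactly for $\lambda<\lambda_1$, and it obeys $\cL\varphi\le0$ in the window. Let $\tilde\varphi$ equal $\varphi$ in the window and zero elsewhere. Outside the window $\cL\tilde\varphi\le0$. Inside it,
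\[
\cL\tilde\varphi\le\hat\cK(\varphi-\tilde\varphi)\le C\int_0^{\lambda_2}d\mu\,\mu J\psi_{b'}\le C\,y(\lambda_2)^{b'}.
\]
Since $\tilde\varphi$ is bounded, we may apply $\cL^{-1}$. This gives $u\ge c\,y(\lambda_2)^{-b'}\tilde\varphi$, and so $\chi\ge c\,y(\lambda_2)^{-b'}$. As $b$ and $b'$ can be taken arbitrarily close to $b_*$, and $\eta$ arbitrarily small, we arrive at
\begin{equation}
t=m\,y_*^{-b_*+o(1)}\qquad(d\le3).
\label{final}
\end{equation}

It remains to translate these results. At $\lambda=\xi^{-2}$ we have $Q^2=4m$ by definition. Thus $h^2\le Cm$ and $3m=g\Phi\le C(\sqrt m\,h+h^2)$, which together give $\xi^{-2}\asymp\lambda_*$. The relation $x=\lambda Q$ gives the law for $\Omega_*$, and with Eq.~(\ref{bound}) it gives $Q(t,\Omega)\asymp Q(t,0)+Q(0,\Omega)$. For $d>3$, $t\asymp m=\lambda_*$, which is Eq.~(\ref{r1}). For $d=3$, $m=\lambda_*L_*^2$ and $t=mL_*^{2/3+o(1)}$ with $L_*=L(\lambda_*)\asymp|\ln t|$, which is Eq.~(\ref{r2}). For $d<3$, $m=\lambda_*^{d-2}$ and $t=\lambda_*^{d-2-b_*+o(1)}$, which is Eq.~(\ref{r3}). This completes the proof.

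The mechanism behind the result is simple. Landau theory identifies $t$ with $Q(0)^2$, treating the DOS under the frequency integral as fixed. The factor $\chi$ measures the feedback that this neglects: raising the DOS at low frequencies strengthens the Coulomb anomaly \cite{AA}, which opposes the change. The feedback is finite for $d>3$ and diverges for $d\le3$.

For $d=2+\epsilon$, Eq.~(\ref{r4}) gives $b_*=\epsilon/2-\epsilon^2/4+O(\epsilon^3)$. Near the two ends of the interval we therefore have
\begin{equation}
\nu=\frac1\epsilon-\frac12+O(\epsilon),\qquad\nu=\frac12+\frac23\,(3-d)+O\bigl((3-d)^2\bigr).
\end{equation}
The charge diffusion coefficient at the saddle point is $D_c=Q/G(H+K_sQ)$ \cite{KB}, so it vanishes like $Q(t,0)$.

Several questions remain, and the comments that follow are not part of the theorem. (1) What happens at finite $N$? The dimensionless conductance on the scale $\xi$ is of order $NQ^2\xi^{d-2}$. In $d=3$ this is $N\xi^{-1}\ln^2\xi$, which decreases as the transition is approached. We thus expect our laws to hold in a window that widens with $N$, after which the fluctuations of Refs.~\cite{RF,glass} take over. The bound $\nu\ge2/d$ \cite{CCFS} points the same way. (2) Is the small-$\epsilon$ end of our solution Finkel'stein's fixed point? The leading term of $\nu$ agrees. However, $z=2+\epsilon$ differs from the value $2+\epsilon/2$ for Coulomb interactions with magnetic impurities \cite{twoloop}, so the two appear to be distinct. (3) How does the conductivity vanish? Its exponent is $s=2\beta$ if $\partial n/\partial\mu$ vanishes like $Q$, as argued in Ref.~\cite{KB}, and $s=\beta$ if it has a regular background \cite{BK}. In the second case Wegner's law $s=(d-2)\nu$ \cite{Wegner} holds precisely for $d\le3$. The equation of state does not decide between them. (4) Can the restriction to small $k$ be removed? Since $\Pi\le Q$, screening disappears at low frequencies near the transition, and we expect the same exponents for all $k$. For large $k$, and for $G>G_c$, we have proved only uniqueness.

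In conclusion, the $N=\infty$ equation of state of the OP theory has been solved on the metallic side, for weak interactions, in every dimension $d>2$. Three dimensions is its marginal case, with the logarithms of Eq.~(\ref{r2}). Below it, a single family of critical points joins the Landau exponents to a transition with $\nu\simeq1/(d-2)$.

\end{document}
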